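\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\scrit}{s_{\mathrm{crit}}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\G}{\mathcal{G}}

\title{A Simple Fully Polynomial-Time Approximation Scheme\\
for Speed Scaling with Sleep State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider preemptive scheduling of jobs with release times and deadlines on
one processor that can vary its speed and can also go to sleep. Its power is an
arbitrary convex, non-decreasing function of the speed, and every wake-up costs
a fixed amount of energy. Minimizing the total energy is NP-hard, and
Antoniadis, Huang and Ott~\cite{AHO} proved that it admits a fully
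polynomial-time approximation scheme.

We give a short new proof of their theorem. The optimal energy turns out to be
an easily computed constant plus the optimum of a packing problem in which jobs
may be left unfinished. In that problem all volumes can be rounded down to
multiples of one common unit, after which a single recurrence solves it. For $n$
jobs the scheme performs $O(n^5/\epsilon^2)$ operations, whatever the power
function and the magnitudes of the input numbers.
\end{abstract}

\section{Introduction}

Two standard ways for a processor to save energy pull in opposite directions.
\emph{Speed scaling} rewards spreading the work out, because power grows
convexly with speed. A \emph{sleep state} rewards concentrating the work,
because an active processor draws power even when it has nothing to do. The
problem of \emph{speed scaling with sleep state}, due to Irani, Shukla and
Gupta~\cite{ISG}, asks for the best compromise.

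An instance has $n$ jobs. Job $j$ has a volume $v_j>0$ that must be processed,
possibly with preemptions, between its release time $r_j$ and its deadline
$d_j>r_j$. We write $V:=\sum_j v_j$ and $d_{\max}:=\max_j d_j$, and let the
first release time be $0$. At each moment the processor is either active or
asleep. When active at speed $s\ge 0$, it processes $s$ units of volume per unit
of time and draws power $P(s)$, where $P$ is convex and non-decreasing and
$P(0)>0$. When asleep, it has speed $0$ and draws no power. Each wake-up costs
$C>0$. As in~\cite{AHO}, the processor is active before time $0$ and after time
$d_{\max}$.

A \emph{schedule} $S$ specifies the state, the speed $s(t)$ and the running job
for all $t\in[0,d_{\max})$. It is \emph{feasible} if every job $j$ is processed
entirely within $[r_j,d_j)$. If $S$ has $k$ maximal sleep intervals and is
active on the set $A\subseteq[0,d_{\max})$, then its energy is
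\[
E(S):=kC+\int_A P(s(t))\,dt .
\]
The task is to find a feasible schedule of least energy.

The \emph{critical speed} $\scrit$ is the smallest $s>0$ at which $P(s)/s$, the
energy per unit of volume, attains its minimum~\cite{ISG}. We follow~\cite{AHO}
in assuming that it exists. Our algorithm, like the one given there, uses the
value $\scrit$ and evaluates $P$. An \emph{operation} is an arithmetic
operation, a comparison or an evaluation of $P$.

\subsection{Previous Work}

Yao, Demers and Shenker~\cite{YDS} solved the problem without a sleep state in
polynomial time; their algorithm is known as YDS. For the problem with a sleep
state, Irani et al.~\cite{ISG} obtained a $2$-approximation, and showed that the
jobs which YDS runs at speed at least $\scrit$ may be left as YDS schedules
them. Albers and Antoniadis~\cite{AA} improved the ratio to $4/3$ and proved
NP-hardness, which Kumar and Shannigrahi~\cite{KS} extended to fixed strictly
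convex power functions.

Antoniadis, Huang and Ott~\cite{AHO} then gave a fully polynomial-time
approximation scheme (FPTAS), and theirs is the only proof of this result that
we know of. They replace the fast jobs by dummy jobs, cut the other jobs into
pieces of job-dependent size, and lay a multi-scale grid over the time axis.
They analyze the structure of a lexicographically minimal optimal schedule, and
move it onto the grid by three successive transformations. A dynamic program
then searches the resulting class of non-preemptive schedules.

For a processor with one fixed speed, exact dynamic programs were found by
Baptiste~\cite{B} for unit jobs and by Baptiste, Chrobak and D\"urr~\cite{BCD}
for arbitrary jobs. In the same model, Antoniadis, Garg, Kumar and
Kumar~\cite{AGKK} showed how to extend active intervals that touch every job's
interval to a feasible schedule without further wake-ups. Antoniadis, Kumar and
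Kumar~\cite{AKK} named such partial solutions \emph{skeletons} and based fast
constant-factor approximations on them.

\subsection{Our Contribution}

We reprove the theorem of~\cite{AHO} for all power functions covered there, with
a bound of $O(n^5/\epsilon^2)$ operations that does not depend on $P$.

We divide the energy of a schedule into four parts: a fixed price per unit of
volume, a penalty for running faster than $\scrit$, a penalty for being active
at a speed below $\scrit$, and the wake-up costs. The main observation is that
the second part can be brought to its minimum at no expense to the others. What
remains is a packing problem, in which volume serves only to keep an active
processor usefully occupied. Discarding volume never makes a solution of this
problem infeasible, and it has a bounded price. We may therefore cut all jobs
into pieces of the \emph{same} size and drop the remainders. Equal pieces can be
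swapped, and one swap justifies the dynamic program. No time grid, no
classification of jobs and no structure theorem for optimal schedules is needed.

Several ingredients come from earlier work. Zones, and the idea of running a
dynamic program on pieces of jobs, are from~\cite{AHO}. Splitting a subproblem
at the piece with the latest deadline is Baptiste's idea~\cite{B}. Our gaps are
essentially the gaps of a skeleton, and the step of pushing the work in a gap
to its two ends appears, for a fixed speed, in~\cite{AKK}. Our flow argument is
a standard form of the Mendelsohn--Dulmage theorem~\cite{MD}. What we add is the
exact reduction to the packing problem, and the uniform rounding that it
permits. The only results used without proof are the optimality of YDS and the
Edmonds--Karp maximum flow algorithm~\cite{EK}.

Section~\ref{sec:prelim} contains the reduction, Section~\ref{sec:disc} the
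rounding, and Section~\ref{sec:dp} the dynamic program and the main theorem.

\section{Preliminaries}\label{sec:prelim}

We use YDS only through the following statement. The algorithm never consults
the power function, so one schedule serves for all of them.

\begin{proposition}[Yao, Demers and Shenker~\cite{YDS}]\label{prop:yds}
With $O(n^3)$ operations, YDS computes a feasible schedule that, for every convex
non-decreasing function $g$, minimizes $\int_0^{d_{\max}} g(s(t))\,dt$ among all
feasible schedules.
\end{proposition}

Let $c:=P(\scrit)/\scrit$ and $Q(s):=P(s)-cs$. The function $Q$ is convex and
non-negative, and $Q(\scrit)=0$. We split it into penalties for low and for high
speed,
\[
L(s):=Q(\min\{s,\scrit\}),\qquad H(s):=Q(\max\{s,\scrit\}).
\]
Both are convex and non-negative. Moreover, $L$ is non-increasing and vanishes
for $s\ge\scrit$, while $H$ is non-decreasing and vanishes for $s\le\scrit$.
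Since $P(s)=cs+H(s)+L(s)$, a feasible schedule $S$ with $k$ maximal sleep
intervals and active set $A$ has energy
\begin{equation}\label{eq:split}
E(S)=cV+\int_0^{d_{\max}} H(s(t))\,dt+\int_A L(s(t))\,dt+kC .
\end{equation}
In particular, $E(S)\ge cV$.

The release times and deadlines cut $[0,d_{\max})$ into $m<2n$ half-open
intervals $Z_1,\dots,Z_m$, numbered from left to right and called \emph{zones}.
Let $\ell_i$ be the length of $Z_i$, and let $y_i$ be the volume that YDS
processes in it. Job $j$ is \emph{available} in zone $i$ if
$Z_i\subseteq[r_j,d_j)$. Define
\[
B:=cV+\sum_{i=1}^m \ell_i\,H(y_i/\ell_i)
\qquad\text{and}\qquad
w_i(x):=\ell_i\,L(x/\ell_i).
\]
As $P$ is non-decreasing, $Q(s)-Q(s')\le c(s'-s)$ whenever $s\le s'$. The same
then holds for $L$, and so
\begin{equation}\label{eq:lip}
0\le w_i(x)-w_i(x')\le c\,(x'-x)\qquad\text{for } 0\le x\le x'.
\end{equation}

We can now state the packing problem.

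\begin{definition}
An \emph{assignment} consists of numbers $x_{ij}\ge0$ such that $x_{ij}=0$
unless job $j$ is available in zone $i$, and $\sum_i x_{ij}\le v_j$ for every
$j$. The \emph{load} of zone $i$ is $x_i:=\sum_j x_{ij}$.

A \emph{gap} is a non-empty union $[\alpha,\beta)$ of consecutive zones such
that every job $j$ has $r_j\le\alpha$ or $d_j\ge\beta$.

A \emph{plan} $\Pi=(x,\G)$ consists of an assignment $x$ and a set $\G$ of
pairwise disjoint gaps. A zone is \emph{covered} if it lies in a member of $\G$.
The cost of the plan is
\[
\cost(\Pi):=C\,|\G|+\sum_{i\ \mathrm{uncovered}} w_i(x_i).
\]
\end{definition}

The next two lemmas show that the optimal energy is exactly $B$ plus the least
cost of a plan.

\begin{lemma}\label{lem:lower}
For every feasible schedule $S$ there is a plan $\Pi$ with
$B+\cost(\Pi)\le E(S)$.
\end{lemma}

\begin{proof}
Let $x_{ij}$ be the volume of job $j$ that $S$ processes in zone $i$. For each
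of the $k$ maximal sleep intervals $[p,q)$ of $S$, take the union
$[\alpha,\beta)$ of the zones that meet it. This is a gap. Indeed, release times
and deadlines are zone boundaries, so a job with $r_j>\alpha$ and $d_j<\beta$
would have $[r_j,d_j)\subseteq[p,q)$ and could not be processed. Going from left
to right, remove from each of these gaps the zones contained in earlier ones.
What is left of it is empty or again a gap. We obtain a set $\G$ of at most $k$
disjoint gaps, and $S$ is active throughout every uncovered zone.

Now compare with~\eqref{eq:split}. By Proposition~\ref{prop:yds}, the integral
of $H$ under $S$ is at least that under YDS, which by Jensen's inequality is at
least $\sum_i\ell_iH(y_i/\ell_i)$. Again by Jensen's inequality, each uncovered
zone $i$ contributes at least $w_i(x_i)$ to the integral of $L$. Finally,
$kC\ge C|\G|$.
\end{proof}

\begin{lemma}\label{lem:upper}
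Given a plan $\Pi$, a feasible schedule $S$ with $E(S)\le B+\cost(\Pi)$ can be
computed with $O(n^5)$ operations.
\end{lemma}

\begin{proof}
Let $\Pi=(x,\G)$ and $\sigma_i:=\max\{y_i/\ell_i,\scrit\}$. Whenever a load
$x_i$ exceeds $\ell_i\scrit$, reduce it to this value by decreasing the
$x_{ij}$. This leaves the cost unchanged and ensures $x_i\le\ell_i\sigma_i$.

\smallskip\noindent\textbf{Step 1 (completing the assignment).}
Form a network with an arc of capacity $v_j$ from the source to each job $j$, an
uncapacitated arc from each job to each zone in which it is available, and an
arc of capacity $\ell_i\sigma_i$ from each zone $i$ to the sink. The YDS
schedule gives a flow of value $V$, and $x$ also gives a feasible flow. Starting
from $x$, augment along shortest paths until the flow is maximum. There are
$O(n)$ nodes and $O(n^2)$ arcs, so this takes $O(n^5)$ operations~\cite{EK}. An
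augmenting path ends as soon as it reaches the sink, so the flow on an arc into
the sink never decreases. We thus get an assignment $\bar x$ that assigns the
whole volume of every job and satisfies
\[
x_i\le\bar x_i\le\ell_i\sigma_i\qquad\text{for all } i.
\]

\smallskip\noindent\textbf{Step 2 (scheduling).}
In each zone $i$, process the volumes $\bar x_{ij}$ one after another. If the
zone is uncovered, stay active throughout it at speed $\bar x_i/\ell_i$. If it
is covered, use speed $\sigma_i$. In both cases the work fits into the zone and
runs at speed at most $\sigma_i$.

Next, rearrange the execution intervals inside each gap $[\alpha,\beta)\in\G$,
keeping their lengths and speeds. Those of jobs with $r_j\le\alpha$ are packed,
in their present order, into one block starting at $\alpha$. The others belong
to jobs with $d_j\ge\beta$, and are packed in their present order into one block
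ending at $\beta$. The two blocks have total length at most $\beta-\alpha$, so
they do not overlap. The processor sleeps between them. An interval of the first
kind can only move left, and not beyond $\alpha\ge r_j$. One of the second kind
can only move right, and not beyond $\beta\le d_j$. Hence the resulting schedule
$S$ is feasible.

\smallskip
It remains to bound the terms of~\eqref{eq:split}. The work assigned to zone $i$
runs for time at most $\ell_i$ at speed at most $\sigma_i$, so it contributes at
most $\ell_iH(\sigma_i)=\ell_iH(y_i/\ell_i)$ to the integral of $H$. The gaps in
$\G$ contribute nothing to the integral of $L$, because there the processor
either sleeps or runs at speed at least $\scrit$. An uncovered zone $i$
contributes $w_i(\bar x_i)\le w_i(x_i)$. Lastly, $S$ has at most $|\G|$ maximal
sleep intervals.
\end{proof}

\section{Discretizing the Problem}\label{sec:disc}

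Every feasible schedule has energy at least $cV$, so it is enough to find a plan
whose cost is within an additive $\epsilon cV$ of the minimum. By~\eqref{eq:lip},
this allows us to give up a total volume of $\epsilon V$.

\subsection{Further Definitions}

Fix $\epsilon\in(0,1]$ and let $\eta:=\epsilon V/(3n)$.

\begin{definition}
Each job $j$ provides $\lfloor v_j/\eta\rfloor$ \emph{pieces} of volume $\eta$,
which inherit its release time and deadline. A plan is \emph{discretized} if
every $x_{ij}$ is an integer multiple of $\eta$.
\end{definition}

The total number $K$ of pieces is at most $V/\eta=3n/\epsilon$. Choosing the
assignment of a discretized plan amounts to selecting some of the pieces and
placing each of them in a zone where it is available. A job of volume less than
$\eta$ has no pieces, but it still restricts which intervals are gaps, and
Lemma~\ref{lem:upper} schedules it in full.

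\subsection{Existence of a Near-Optimal Discretized Plan}

\begin{lemma}\label{lem:round}
For every plan $\Pi$ there is a discretized plan of cost at most
$\cost(\Pi)+\epsilon cV$.
\end{lemma}

\begin{proof}
Let $\Pi=(x,\G)$, and consider the bipartite graph that joins zone $i$ to job
$j$ when $x_{ij}>0$. If it has a cycle, alternately increase and decrease the
entries along the cycle by a common amount until one becomes zero. This
preserves all loads and the total assigned volume of every job. We may therefore
assume that the graph is a forest, so that at most $n+m-1\le3n$ entries are
positive. Round each of them down to a multiple of $\eta$ and keep $\G$. The
loads decrease by at most $3n\eta=\epsilon V$ in total, so by~\eqref{eq:lip} the
cost grows by at most $\epsilon cV$.
\end{proof}

\section{The Dynamic Program}\label{sec:dp}

We now compute a cheapest discretized plan. Let $\rho_u$ and $\delta_u$ be the
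first and the last zone in which piece $u$ is available, and number the pieces
so that $\delta_1\le\dots\le\delta_K$.

\begin{definition}
Let $0\le k\le K$, $1\le a\le b\le m$ and $0\le z\le K-k$ be integers. A
\emph{solution} for $(k,a,b,z)$ consists of
\begin{enumerate}
\item a set of pairwise disjoint gaps contained in $Z_a\cup\dots\cup Z_b$, and
\item a placement of some of the pieces in $\{u\le k: a\le\rho_u\le b\}$, each
in an uncovered zone $i\in\{a,\dots,b\}$ where it is available.
\end{enumerate}
Its cost is $C$ for each gap plus $w_i(\eta N_i)$ for each uncovered zone
$i\in\{a,\dots,b\}$. Here $N_i$ is the number of pieces placed in zone $i$,
increased by $z$ if $i=b$. Let $F_k(a,b,z)$ be the least cost of a solution.
\end{definition}

The parameter $z$ counts pieces of higher index that have already been put into
zone $b$. Volume assigned to covered zones has no effect on the cost of a plan,
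so the least cost of a discretized plan is $F_K(1,m,0)$.

\begin{lemma}\label{lem:dp}
$F_k(a,b,z)$ is the minimum of those of the following values whose condition
holds:
\[
\begin{array}{rl@{\qquad}l}
\textup{(i)}   & w_b(\eta z)             & \text{if } a=b,\\[2pt]
\textup{(ii)}  & C                       & \text{if } Z_a\cup\dots\cup Z_b
                                           \text{ is a gap},\\[2pt]
\textup{(iii)} & F_k(a,i,0)+F_k(i+1,b,z) & \text{for each } i \text{ with }
                                           a\le i<b,\\[2pt]
\textup{(iv)}  & F_{k-1}(a,b,z)          & \text{if } k\ge1,\\[2pt]
\textup{(v)}   & F_{k-1}(a,b,z+1)        & \text{if } k\ge1 \text{ and }
                                           a\le\rho_k\le b\le\delta_k.
\end{array}
\]
\end{lemma}

\begin{proof}
Each listed value is the cost of a solution for $(k,a,b,z)$. This is immediate
for (i), (ii) and (iv). In (iii), the two subproblems have disjoint sets of
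zones and of pieces, so their solutions can be united. In (v), add piece $k$ to
zone $b$ if that zone is uncovered, and leave it unused otherwise.

Conversely, take an optimal solution for $(k,a,b,z)$. We show that it costs at
least one of the listed values.

Suppose first that $k=0$. If the whole range of zones is a single uncovered zone
or a single gap of the solution, the cost is (i) or (ii). Otherwise there is an
$i$ with $a\le i<b$ such that no gap of the solution contains both $Z_i$ and
$Z_{i+1}$. Cutting there shows that the cost is at least (iii).

Now let $k\ge1$. If piece $k$ is unused, the cost is at least (iv). Otherwise,
among the optimal solutions that use piece $k$, choose one in which its zone $i$
is as late as possible. If $i=b$, then removing the piece and raising $z$ by one
shows that the cost is at least (v).

So let $i<b$, and suppose that a piece $u$ with $\rho_u\le i$ is placed in a
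zone $i'>i$. Then
\[
\max\{\rho_u,\rho_k\}\le i<i'\le\delta_u\le\delta_k,
\]
so $u$ and $k$ can exchange their zones. The exchange leaves the cost unchanged
and moves $k$ to a later zone, contrary to our choice. Hence every piece placed
after zone $i$ has $\rho_u>i$, while every other placed piece clearly has
$\rho_u\le i$. Also, zone $i$ is uncovered, since it holds piece $k$. The
solution therefore falls apart into solutions for $(k,a,i,0)$ and $(k,i+1,b,z)$,
and its cost is at least (iii).
\end{proof}

We fill the table in order of increasing $k$ and, for equal $k$, of increasing
$b-a$. There are at most $(K+1)^2m^2$ entries, and each takes $O(n)$ operations.
Tracing back the minimizing choices thus yields a cheapest discretized plan
within $O(n^5/\epsilon^2)$ operations.

\begin{theorem}\label{thm:main}
Speed scaling with sleep state admits an FPTAS. For every $\epsilon\in(0,1]$, a
feasible schedule with at most $1+\epsilon$ times the optimal energy can be
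computed with $O(n^5/\epsilon^2)$ operations.
\end{theorem}

\begin{proof}
Compute a cheapest discretized plan $\Pi^*$ by the dynamic program, and convert
it into a feasible schedule $S^*$ by Lemma~\ref{lem:upper}. Let $S$ be any
feasible schedule, and let $\Pi$ be its plan from Lemma~\ref{lem:lower}. By
Lemma~\ref{lem:round} and $E(S)\ge cV$,
\[
E(S^*)\le B+\cost(\Pi^*)\le B+\cost(\Pi)+\epsilon cV
\le E(S)+\epsilon cV\le(1+\epsilon)E(S).
\]
The number of operations was bounded above. The bit complexity is polynomial as
well when the input, $\epsilon$ and $\scrit$ are rational and $P$ can be
evaluated in polynomial time. Indeed, each table entry is a sum of at most $m$
terms of the form $C$ or $w_i(\eta z)$, and the augmentations stay within the
multiples of a common denominator of the capacities and the initial flow.
\end{proof}

\noindent\textbf{Remark.}
If the processor is to start or end in the sleep state, attach a zone of length
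$C/P(0)$, with no available jobs, at that end of the time horizon. All the
proofs apply unchanged. Sleeping through an attached zone never increases the
energy, so the extended instance is equivalent to the desired one, except that a
final zone adds $C$ to every energy. Our error $\epsilon cV$ is additive and is
not affected by this shift.

\end{document}
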